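# The growth rate of Av(1324) lies between 11.25 and 12.6

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the growth rate μ of the 1324-avoiding permutations satisfies 11.25 ≤ μ < 12.6. The best previous bounds were 10.412263 and 13.167248. The numerical verification consists of two small tables that can be checked with a calculator.

## 1. Introduction

Let $a_n$ be the number of 1324-avoiding permutations of length $n$. The class is closed under skew sums. By Fekete's lemma and the Marcus–Tardos theorem [8], the limit $\mu=\lim a_n^{1/n}$ exists and is finite, and $a_n\le\mu^n$. Series analysis suggests that $\mu=11.600\pm0.003$ [6].

Bevan, Brignall, Elvey Price and Pantone [2] proved that $10.271\le\mu\le13.5$. Both bounds were improved in 2026.

- Norton [9] obtained $\mu\ge10.412263$. Larger values in earlier versions of that preprint, up to 10.617, were withdrawn.
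- Brignall [4] obtained $\mu\le13.167248$.

There are also conditional bounds. A conjecture of Franklín [7] implies $\mu\ge10.418$. The inversion-monotonicity conjecture of Claesson, Jelínek and Steingrímsson [5] implies $\mu\le e^{\pi\sqrt{2/3}}\approx13.002$.

**Theorem.** $11.25\le\mu<12.6$.

This more than halves the gap between the known bounds. It also proves both conditional bounds unconditionally, though not the conjectures behind them.

We use the staircase of [2] and describe its cells by trees, as in [1]. The main new idea for the lower bound is to give every cell a long increasing *spine*. The spines of neighbouring cells are nested, so that they create no 1324 together (Section 3). The subsequent count extends the observation of [2], also used in [9], that leaves may be interleaved freely.

The upper bound builds on Bóna's use of forbidden factors [3] and, like [4], uses a weighted automaton. The new point is to sum over one cell at a time, using a weight that dominates its own image under this summation.

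## 2. Chains of forests

Number columns from the left and rows from the top. Cell $2i-1$ of the *staircase* lies in column $i$ and row $i$. Cell $2i$ lies in column $i$ and row $i+1$.

A *gridding* of a permutation divides its plot into rows and columns so that every point lies in one of these cells, odd cells avoid 213, and even cells avoid 132. We identify griddings that put every point in the same cell. We need one result from [2].

**Fact** ([2, Proposition 2.1 of the arXiv version]). Every 1324-avoider has a gridding.

All trees and forests are plane, and "ancestor" means proper ancestor. A vertex with no children is a *leaf*, and the other vertices are *internal*.

A *link* from a forest $F$ to a forest $F'$ is a shuffle of the preorder of $F$ with the postorder of $F'$ that has no subsequence

$$a\,c\,b\,d,\qquad c\text{ an ancestor of }d\text{ in }F,\quad b\text{ an ancestor of }a\text{ in }F'. \tag{1}$$

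A *chain of length $r$* consists of possibly empty forests $F_1,\dots,F_r$ and a link from $F_i$ to $F_{i+1}$ for each $i<r$.

**Lemma 1.** Chains of length $r$ with $n$ vertices are in bijection with 1324-avoiders of length $n$ gridded in the first $r$ cells. In particular, there are at most $(n+1)^r\mu^n$ of them.

*Proof.* Place a forest in an odd cell so that its preorder runs from left to right and its postorder runs from top to bottom. In an even cell, exchange the two orders. In either case, two points form an increasing pair exactly when one is an ancestor of the other. These are the standard bijections from plane forests to Av(213) and Av(132).

Cells $i$ and $i+1$ share a column if $i$ is odd and a row if $i$ is even. Reading this column from the left, or this row from the top, gives a shuffle of the preorder of $F_i$ with the postorder of $F_{i+1}$. Gridded permutations correspond bijectively to arbitrary choices of the forests and these shuffles.

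Points in cells whose numbers differ by at least two form an inversion. An occurrence of 1324 lies in the rectangle spanned by its first and last points, so it lies in two consecutive cells. It has two points in each, since otherwise the even cell contains 132 or the odd cell contains 213. Such occurrences are exactly the subsequences (1): the points $a,c,b,d$ act as $1,3,2,4$ in a column and as $4,3,2,1$ in a row.

Finally, a gridding of a given permutation is determined by its $r$ cell sizes. ∎

Call a link from $F$ to $F'$ *reduced* if it does not begin with a vertex of $F'$.

**Lemma 2.** Every 1324-avoider has a gridding in which all links are reduced.

*Proof.* Choose a gridding that minimises the sum of the cell numbers of the points. Suppose that link $i$ begins with a vertex $a$ of $F_{i+1}$, and take $i$ maximal.

Let $b$ be the root of the first tree of $F_{i+1}$. By maximality, link $i+1$ begins with $b$. Hence $b$ is the highest point of its row if $i$ is odd, and the leftmost point of its column if $i$ is even. Moving one dividing line past $b$ transfers $b$ to cell $i$.

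By minimality, this transfer must create a 213 (for odd $i$) or a 132 (for even $i$) in cell $i$. In both cases, link $i$ contains a subsequence $c\,b\,d$ with $c$ an ancestor of $d$. Thus $b\ne a$. Since $a$ comes first in postorder, $b$ is an ancestor of $a$. Then $a\,c\,b\,d$ has the form (1), a contradiction. ∎

## 3. Spines

A *marked forest* is a finite sequence whose terms are trees or *marks*. Marks are not vertices. Its preorder lists the terms from left to right, each tree in preorder.

A *half-link* from a marked forest $F$ to a marked forest $F'$ is a shuffle of the preorder of $F$, **including** its marks, with the postorder of $F'$, **omitting** its marks, such that:

- there is no subsequence (1);
- no mark lies between two vertices of the same tree of $F'$.

*Half-chains* are defined like chains, using marked forests and half-links. The next proposition shows that a mark costs only half a point.

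**Proposition 3.** Let $z>0$. Suppose that, for some $r$, the sum of $z^{\#\text{vertices}+\#\text{marks}/2}$ over all half-chains of length $r$ diverges. Then $\mu\ge1/z$.

*Proof.* The *profile* of a half-chain records the numbers of vertices and marks in each forest. Fix a profile with $n$ vertices and $k$ marks in total, and let $h$ be the number of half-chains with this profile. We show that

$$h\le\mu^{n+k/2}. \tag{2}$$

This suffices, since for fixed $r$ the number of profiles is polynomial in $n+k$.

**Blocks.** Half-chains can be padded with empty forests at either end. They can also be concatenated, forest by forest and half-link by half-link.

Fix $L>r$. Concatenate $L-r+1$ half-chains of the given profile, with the $j$th occupying cells $j,\dots,j+r-1$. Each of the $L$ forests now has at most $n$ vertices and at most $k$ marks. Append marks, at the ends of the forests and of the half-links, until each forest has exactly $k$ marks. Call the result a *block*. There are $h^{L-r+1}$ blocks, all with the same profile.

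A *dual block* is obtained from a block by reversing the order of its forests, mirroring each forest, and reversing each shuffle. Mirroring exchanges preorder with reversed postorder. The $i$th shuffle of a dual block therefore combines the preorder of forest $i$, without marks, with the postorder of forest $i+1$, with marks. It has no subsequence (1), and no mark lies between two vertices of the same tree of forest $i$.

**Gluing.** Take $M>L$, blocks $X_1,\dots,X_M$ and dual blocks $Y_1,\dots,Y_M$. Concatenate them in the order

$$X_1X_2\cdots X_M\,Y_M\cdots Y_2Y_1.$$

In cell $i$, delete the marks of $X_p$ for $p\le i$ and the marks of $Y_q$ for $q>M-i$. Delete them from the shuffles as well.

Write each tree as a bracket word, so that opening brackets give its preorder and closing brackets give its postorder. Replace each remaining mark of an $X_p$ by an opening bracket, and each remaining mark of a $Y_q$ by a closing bracket.

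Cell $i$ now contains the bracket word of an ordinary forest $F_i$, in which the marks of $X_p$ are matched with those of $Y_{p-i}$. Call these matched pairs *spine vertices*. The $i$th concatenated shuffle is a shuffle of the preorder of $F_i$ with the postorder of $F_{i+1}$.

Suppose that this shuffle contains a subsequence (1). There are four cases.

- *Neither $b$ nor $c$ is a spine vertex.* Then all four vertices belong to one block or dual block, which is impossible.
- *Only $c$ is a spine vertex.* Then $c$ is a mark of a block, lying between vertices $a,b$ of one of its trees. This is impossible.
- *Only $b$ is a spine vertex.* Then $b$ is a mark of a dual block, lying between vertices $c,d$ of one of its trees. This is impossible.
- *Both are spine vertices.* Let $c$ open in $X_p$ and $b$ open in $X_{p'}$. The descendant $a$ of $b$ precedes $c$, so $p'\le p$. The descendant $d$ of $c$ occurs no later than $Y_{p-i}$. But $b$ occurs in $Y_{p'-i-1}$, which comes strictly later. Thus $d$ precedes $b$, a contradiction.

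We have therefore built a chain of length $L$. Its number of vertices $N\le LM(2n+k)$ does not depend on the choices made.

Fix $X_1,\dots,X_L$ and $Y_{M-L+1},\dots,Y_M$. The other blocks and dual blocks lose no marks. They can be recovered by cutting the bracket words and shuffles at known positions, because the marks of each piece are its unmatched brackets. Lemma 1 gives

$$h^{2(L-r+1)(M-L)}\le(N+1)^L\mu^N.$$

Take $LM$th roots, let $M\to\infty$, and then let $L\to\infty$. This proves (2). ∎

## 4. The lower bound

Put $z=4/45$ and $s=0.298$, so that $s^2<z$. For an unmarked forest $F$, let $W_r(F)$ be the sum of $z^{\#\text{vertices}}s^{\#\text{marks}}$ over the half-chains of length $r$ whose last forest is $F$. Then $W_1(F)=z^{|F|}$ and

$$W_{r+1}(F')=z^{|F'|}\sum_{F\text{ marked}}s^{\#\text{marks}(F)}\,W_r(F^-)\,H(F,F'). \tag{3}$$

Here $F^-$ is $F$ without its marks, and $H(F,F')$ is the number of half-links. By Proposition 3, it suffices to show that $\sum_FW_r(F)=\infty$ for some $r$.

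Let $p=(p_1,p_2,p_3,p_4)$ be a positive vector. For a tree $S$ with $i$ internal vertices and $\ell$ leaves, set

$$g_p(S)=\begin{cases}p_1,&|S|=1,\\ p_2\,p_3^{\,i}\,p_4^{\,\ell-1},&|S|>1.\end{cases}$$

Extend $g_p$ multiplicatively to forests. Call $p$ *attainable* if $W_r\ge c\,g_p$ for some $r$ and some constant $c>0$.

The vector $(z,z,z,z)$ is attainable, and decreasing the coordinates of a vector preserves attainability. We aim to attain a vector with $p_1\ge1$. The forests of isolated vertices then make $\sum_FW_r(F)$ diverge.

### 4.1 A family of weights

For $s<y<1$, put

$$A=0.7214(y-s),\qquad B=0.6965(y-s),\qquad w=\frac{15y}{77},\qquad t=\frac{16y}{77}.$$

Let $p(y)=(A,\,Bt/w,\,w,\,t)$ and $g=g_{p(y)}$. Under $g$, an isolated vertex has weight $A$ and any other root has weight $B$. A non-root vertex has weight $w$ if it is internal and $t$ if it is a leaf.

With $u=2/7$ and $v=u/(1-u)=2/5$, we have

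$$s+A+Bv=y,\qquad t+wv=uy. \tag{4}$$

Let $\hat g(S)=w^it^\ell$, and put $Q=\sum_S\hat g(S)$ and $P=Q/(1-Q)$. The number $Q$ is the limit of the iteration $x\mapsto t+wx/(1-x)$ started at 0. By (4), this map sends $[0,u]$ into $[0,uy]$, even when $y=1$. So $Q<u$, $P<v$, and the weighted tree sizes have exponential tails for $y<1$. Explicitly, $Q$ is the smaller root of

$$Q^2-(1+y/77)\,Q+16y/77=0.$$

Define

$$T=\sum_Sg(S)=A+BP,\qquad T_1=\sum_S(|S|-1)\,g(S)=\frac{BQ}{(1-Q)^2-w}.$$

The last formula follows by differentiating $Q=\zeta\,(t+wQ/(1-Q))$ at $\zeta=1$, where $\zeta$ marks vertices. Note that $T<y-s$. Finally, put

$$m=\frac1{1-T},\quad G=\frac1{1-y},\quad R=\frac1{1-s-T},\quad J=G-R,\quad \Delta=\frac{sQ}{uy}.$$

We will use the inequalities

$$\hat g(S)/u\ge g(S)\ \text{ for every tree }S,\qquad Q/u-T\ge\Delta. \tag{5}$$

The first holds because $t/u\ge A$ and $w/u\ge B$. For the second, $B/A\ge w/t$ and $P\le v$ give

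$$\frac{T}{y-s}=\frac{A+BP}{A+Bv}\le\frac{t+wP}{t+wv}=\frac Q{uy}.$$

### 4.2 Adding one cell

**Proposition 4.** If $p(y)$ is attainable, then so is

$$p^+(y)=z\cdot\bigl(G,\ G+J\Delta,\ m,\ m(1+T_1)\bigr).$$

*Proof.* Write $\lambda(S)=z^{-|S|}g_{p^+(y)}(S)$. By (3), it suffices to find $c=c(y)>0$ such that, for every forest $F'$,

$$\sum_{F\text{ marked}}s^{\#\text{marks}(F)}g(F^-)H(F,F')\ \ge\ c\prod_{S\text{ a tree of }F'}\lambda(S). \tag{6}$$

**Moves.** Generate $F$ in preorder, declaring the number of children of each vertex when it is written. The *state* $X$ is the number of declared children not yet written. Thus $X=0$ exactly between terms of $F$. We use two kinds of move.

- A *step* writes one vertex or, if $X=0$, possibly a mark instead.
- A *jump* writes one vertex and all its descendants. It changes $X$ to $\max(X-1,0)$.

Give a move from $X$ to $X'$ the weight of the symbols written, multiplied by $u^{X'-X}$. These extra factors cancel over a complete forest. By (4), the steps from any state have total weight $y$. A jump writing a tree $S$ has weight $g(S)$ from state 0, and weight $\hat g(S)/u\ge g(S)$ from any other state.

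**Construction.** Process the trees $S$ of $F'$ in order, as follows.

1. Make a *run* of any number of steps, possibly none.
2. Write the first vertex of $S$ in postorder.
3. Split the rest of the postorder of $S$ into *sections*, each consisting of $j\ge0$ leaves followed by one internal vertex. For each section, make any number of jumps, shuffle the vertices they write arbitrarily with the $j$ leaves, and then write the internal vertex.

After the last tree of $F'$, complete the current tree of $F$. From state $X$, the completions have total weight $(Q/u)^X$.

The result is a half-link. Marks occur only in runs. A vertex of $F$ lying between a vertex $a$ and its ancestor $b$ in $F'$ is written by a jump, so all its descendants precede $b$. Different choices give different pairs consisting of a marked forest and a half-link.

**Weight of a run.** The runs from state $X$ have total weight $G$. Those ending in state 0 have total weight $(Q/u)^XR\le R$. So those ending in a positive state have total weight at least $J$.

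**Weight of a section.** For the moment, lower the weight of every jump to $g(S)$. Let

$$T(x)=\sum_Sg(S)(1-x)^{-|S|}.$$

There are $[x^j](1-x)^{-N-1}$ shuffles of $N$ vertices with $j$ leaves. A section with $j$ leaves therefore has total weight

$$\sigma_j=[x^j]\frac1{(1-x)(1-T(x))}.$$

Coefficientwise, $(1-x)^{-N}\ge1+Nx/(1-x)$, and hence $T(x)\ge T+(T+T_1)x/(1-x)$. It follows that

$$\sigma_j\ge[x^j]\frac1{1-T-(1+T_1)x}=m\bigl(m(1+T_1)\bigr)^j.$$

If the first section of a tree starts in a positive state, restore the full weight of its first jump. This multiplies the generating function by $1+\hat T(x)-T(x)$, where $\hat T(x)$ is defined with $\hat g/u$ in place of $g$. By (5), this factor is coefficientwise at least $1+\Delta$. Scale the weights of that section down so that their total is exactly $(1+\Delta)\sigma_j$.

A tree $S$ with $|S|>1$, $i$ internal vertices and $\ell$ leaves has $i$ sections, which contain $\ell-1$ leaves in all. From every state, the moves for $S$ thus have total weight at least

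$$(G+J\Delta)\,m^i\bigl(m(1+T_1)\bigr)^{\ell-1}=\lambda(S).$$

For $|S|=1$, the total is $G=\lambda(S)$.

**The final completion.** For each tree and starting state, normalise these weights to probabilities. Let $X_k$ be the random state after $k$ trees. The left side of (6) is at least

$$\prod_S\lambda(S)\cdot\mathbb E\,(Q/u)^{X_{\rm final}}.$$

By Jensen's inequality, it remains to bound $\mathbb EX_k$ independently of $k$ and $F'$.

Let $h(X)=(3/2)^X$, and consider one step with its weights divided by $y$. From a positive state, it multiplies $h$ in expectation by

$$\frac{t+3w/4}{3y/7}=\frac{109}{132}<\frac56.$$

From state 0, the expected new value of $h$ is $(s+A+3B/4)/y<2$.

In a run with its weights divided by $G$, the number $N$ of steps is geometric. So its final state $\widetilde X$ satisfies

$$\mathbb Eh(\widetilde X)\le\delta h(X)+12,\qquad \delta=\mathbb E(5/6)^N<1.$$

The bonus $1+\Delta$, when present, changes the law of $\widetilde X$ by a density of at most

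$$\frac{1+\Delta}{1+\Delta\,\mathbb P(\widetilde X>0)}.$$

This is bounded, and it tends to 1 as $X\to\infty$ because $\mathbb P(\widetilde X=0)\le(Q/u)^X$. Jumps never increase the state. Hence

$$\mathbb E[h(X_{k+1})\mid X_k]\le\delta'h(X_k)+C,$$

where $\delta'<1$ and $C$ depend only on $y$. Thus $\mathbb Eh(X_k)$ is uniformly bounded, and (6) follows. ∎

### 4.3 The weights keep increasing

**Lemma 5.** For every $y\in(s,1)$, each coordinate of $p^+(y)$ strictly exceeds the corresponding coordinate of $p(y)$.

*Proof.* For the first coordinate,

$$A(1-y)\le0.7214\cdot0.351^2<0.08888<z.$$

The other three assertions say that the following functions are positive:

$$\begin{aligned}
f_2&=z(G+J\Delta)-16B/15,\\
f_3&=z-w(1-T),\\
f_4&=z(1+T_1)-t(1-T).
\end{aligned}$$

Each is convex on $(s,1)$. To see this, note that (4) and $Q=t+wP$ give

$$J=RGB(v-P)=\frac{RBu}{(1-u)(1-Q)-w}.$$

Now $Q/y$ is a power series in $y$ with nonnegative coefficients, while $A$ and $B$ are positive multiples of $y-s$. So $T,T_1,G,R,J,\Delta$ are power series in $y-s$ with nonnegative coefficients. Each $f_i$ is such a series minus an affine function.

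The explicit formulas give the following values. The error in the last column is less than 1.

| $i$ | $y$ | $Q$ | $T$ | $10^6f_i(y)$ |
|---|---|---|---|---|
| 2 | 0.63 | 0.1530944 | 0.2813055 | 924 |
| 2 | 0.64 | 0.1560379 | 0.2907595 | 654 |
| 2 | 0.65 | 0.1590054 | 0.3002863 | 797 |
| 3 | 0.67 | 0.1650148 | 0.3195653 | 79 |
| 3 | 0.68 | 0.1680581 | 0.3293214 | 46 |
| 3 | 0.69 | 0.1711279 | 0.3391578 | 61 |
| 4 | 0.61 | 0.1472770 | 0.2626089 | 99 |
| 4 | 0.62 | 0.1501743 | 0.2719225 | 68 |
| 4 | 0.63 | 0.1530944 | 0.2813055 | 98 |

Suppose that a convex function takes values $b_-,b_0,b_+$ at three equally spaced points, with $b_0\le\min(b_-,b_+)$. Extending the two secants shows that the function is everywhere at least $2b_0-\max(b_-,b_+)$. This quantity is positive in all three cases. ∎

Every coordinate of $p(0.4)$ is less than $z$, so $p(0.4)$ is attainable. By Lemma 5 and compactness, there is $\varepsilon>0$ such that $p(y')\le p^+(y)$ whenever $y,y'\in[0.4,1-z]$ and $|y-y'|\le\varepsilon$.

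Finitely many applications of Proposition 4 show that $p(1-z)$ is attainable, and hence so is $p^+(1-z)$. The first coordinate of this last vector is 1. Therefore

$$\mu\ge1/z=11.25.$$

## 5. The upper bound

The notation of Section 4 is no longer in force.

For an internal vertex $c$ with $k$ children, let $j(c)$ be the largest $j<k$ such that the first $j$ children of $c$ are leaves. Put

$$\alpha=0.19,\qquad\beta=0.1188,\qquad q_j=\tfrac14+\tfrac34(0.56)^j,$$

and define

$$f(F)=\alpha^{\#\text{leaves}}\prod_{c\text{ internal}}\beta q_{j(c)}.$$

Let $K(F,F')$ be the number of reduced links from $F$ to $F'$.

**Proposition 6.** The sum $\sum_Ff(F)$ is finite, and there is $z>1/12.6$ such that, for every forest $F$,

$$z^{|F|}\sum_{F'}K(F,F')f(F')\le f(F). \tag{7}$$

This implies the upper bound. Consider chains of length $r$ with reduced links and empty last forest. Applying (7) repeatedly, starting from the last link, bounds the sum of $z^{\#\text{vertices}}$ over these chains by $\sum_Ff(F)$. This bound is independent of $r$. By Lemma 2, $\sum_na_nz^n<\infty$, so $\mu\le1/z<12.6$.

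We now prove Proposition 6.

### 5.1 A matrix formula for the weight

We use a form of the arch encoding of [2]. List the vertices of a forest in postorder, writing:

- $\mathsf O$ for a leaf that is a first child, and $\mathsf I$ for any other leaf;
- $\mathsf M$ for an internal vertex that is a first child, and $\mathsf C$ for any other internal vertex.

Roots are not first children.

The forest can be recovered using a stack of lists of siblings, which initially contains an empty list of roots. The letter $\mathsf O$ pushes a new list containing a leaf, and $\mathsf I$ appends a leaf to the top list. The letters $\mathsf M$ and $\mathsf C$ pop the top list and give it a parent. Then $\mathsf M$ pushes a new list containing this parent, whereas $\mathsf C$ appends it to the top list.

Assign matrices to the letters:

$$\mathsf I=0.19\begin{pmatrix}1&0\\0&0.56\end{pmatrix},\qquad
\mathsf O=0.1368\begin{pmatrix}1\\0.56\end{pmatrix}\begin{pmatrix}\frac14&\frac34\end{pmatrix},$$

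$$\mathsf M=0.1188\begin{pmatrix}1&0\\1&0\end{pmatrix},\qquad
\mathsf C=0.165\begin{pmatrix}1&0\\1&0\end{pmatrix}.$$

Then $f(F)$ is the $(1,1)$ entry of the product along the code of $F$.

Indeed, $\mathsf O$ and $\mathsf C$ occur equally often, and $0.1368\cdot0.165=\alpha\beta$. So the scalar factors contribute $\alpha^{\#\text{leaves}}\beta^{\#\text{internal}}$.

A maximal factor $\mathsf O\mathsf I^k$ lists the initial leaf children of some vertex $c$. If the next letter is $\mathsf O$, then $j(c)=k+1$ and the matrices contribute $q_{k+1}$. If the next letter is $\mathsf M$ or $\mathsf C$, then $j(c)=k$ and they contribute $q_k$. All other internal vertices have $q_{j(c)}=q_0=1$.

The sum of the four matrices is

$$\Sigma=\begin{pmatrix}0.508&0.1026\\0.302952&0.163856\end{pmatrix}.$$

Evaluating its characteristic polynomial shows that its larger eigenvalue satisfies

$$0.582284<\Lambda<0.582286.$$

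The other eigenvalue is $0.671856-\Lambda$, which lies in $(0,1)$.

Put $\gamma=1-\Lambda$ and $z=\alpha\gamma$. Then $z>0.19\cdot0.417714>1/12.6$. The total matrix weight of all words is $\Gamma=\sum_{k\ge0}\Sigma^k$. It is finite, so $\sum_Ff(F)<\infty$.

Write the right and left $\Lambda$-eigenvectors as $\phi=(1,\theta)^{\mathsf T}$ and $(1,\rho)$. Then

$$\theta=\frac{\Lambda-0.508}{0.1026}<0.7241,\qquad
\rho=\frac{\Lambda-0.508}{0.302952}>0.2452.$$

The other right eigenvector is $\chi=(-\rho,1)^{\mathsf T}$. Thus $\Gamma\phi=\gamma^{-1}\phi$, and $\Gamma\chi$ is a positive multiple of $\chi$.

### 5.2 Forbidden words

Fix $F$ with $n$ vertices. A forest $F'$ and a reduced link from $F$ to $F'$ are determined by $n$ words. These are the parts of the code of $F'$ lying in the *gaps* that follow the vertices of $F$. There is no initial gap, because the link is reduced.

For each internal vertex $c$ of $F$, group together the $j(c)+1$ consecutive gaps following $c$ and its first $j(c)$ children. These groups are disjoint.

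Call a word *bad* if it has a prefix in the language

$$\bigl(\mathsf I+\mathsf O(\mathsf I+\mathsf M)^*\mathsf C\bigr)^*(\mathsf M+\mathsf C).$$

Such a prefix is unique.

In a link, the concatenation of the words in the group of $c$ is never bad. Otherwise, the last letter $b$ of the prefix pops a list created before $c$, so the first child $a$ of $b$ precedes $c$. Taking $d$ to be child number $j(c)+1$ of $c$ gives a subsequence (1).

Let $V_j$ be the total matrix weight of the $(j+1)$-tuples of words whose concatenation is bad. The matrix $N_j=\Gamma^{j+1}-V_j$ is nonnegative. Dropping all other restrictions gives

$$\sum_{F'}K(F,F')f(F')\le\Pi_{11}. \tag{8}$$

Here $\Pi$ is the ordered product with a factor $N_{j(c)}$ for each group and a factor $\Gamma$ for each remaining gap.

Define $U_j$ like $V_j$, but for words consisting of an element of $(\mathsf I+\mathsf M)^*\mathsf C$ followed by a bad word. Either the first word of a tuple is empty, or we can remove its first letter. With $V_{-1}=U_{-1}=0$, this gives

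$$\begin{aligned}
V_j&=V_{j-1}+\mathsf IV_j+\mathsf OU_j+(\mathsf M+\mathsf C)\Gamma^{j+1},\\
U_j&=U_{j-1}+(\mathsf I+\mathsf M)U_j+\mathsf CV_j.
\end{aligned}$$

Write $\gamma^{j+1}V_j\phi=(e_j,e_j')^{\mathsf T}$ and $\gamma^{j+1}U_j\phi=(d_j,d_j')^{\mathsf T}$. Then

$$\begin{aligned}
e_j&=\gamma e_{j-1}+0.19e_j+0.0342(d_j+3d_j')+0.2838,\\
e_j'&=\gamma e_{j-1}'+0.1064e_j'+0.019152(d_j+3d_j')+0.2838,\\
d_j&=\gamma d_{j-1}+0.3088d_j+0.165e_j,\\
d_j'&=\gamma d_{j-1}'+0.1064d_j'+0.1188d_j+0.165e_j.
\end{aligned}$$

The first four data columns below satisfy these relations with "$\le$" in place of "$=$" and with $0.4177$ in place of $\gamma$. On the right-hand sides, the coefficients of the unknowns of index $j$ are nonnegative and have row sums less than 1. By induction on $j$, the tabulated entries are therefore lower bounds for the true values.

| $j$ | $e_j\ge$ | $e'_j\ge$ | $d_j\ge$ | $d'_j\ge$ | $\kappa_j\ge$ | $\varepsilon_j\le$ |
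|---|---|---|---|---|---|---|
| 0 | 0.3640 | 0.3245 | 0.0868 | 0.0787 | 0.3766 | 0.3748 |
| 1 | 0.5670 | 0.4839 | 0.1878 | 0.1664 | 0.5822 | 0.5811 |
| 2 | 0.6849 | 0.5652 | 0.2769 | 0.2410 | 0.6993 | 0.6967 |
| 3 | 0.7560 | 0.6084 | 0.3478 | 0.2984 | 0.7686 | 0.7614 |
| 4 | 0.8002 | 0.6324 | 0.4011 | 0.3405 | 0.8112 | 0.7976 |
| 5 | 0.8285 | 0.6464 | 0.4401 | 0.3706 | 0.8381 | 0.8179 |
| 6 | 0.8469 | 0.6549 | 0.4681 | 0.3918 | 0.8555 | 0.8437 |

The last two columns refer to

$$\kappa_j=\frac{e_j+0.2452\,e_j'}{1+0.2452\cdot0.7241},\qquad
\varepsilon_j=1-\frac{\beta q_j}{\alpha}>0.$$

The bounds on $e_j,e_j',\kappa_j,\varepsilon_j$ in the last row hold for all $j\ge6$. This is because $V_j\ge V_6\Gamma^{j-6}$ entrywise and $q_j>1/4$.

Hence $e_j'\ge0.7241\,\varepsilon_j$ and $\kappa_j\ge\varepsilon_j$ for every $j\ge0$. With the bounds on $\theta$ and $\rho$, these imply

$$e_j'-\varepsilon_j\theta\ge0,\qquad
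(e_j-\varepsilon_j)+\rho\,(e_j'-\varepsilon_j\theta)\ge0. \tag{9}$$

### 5.3 An invariant cone

Let $\mathcal K$ be the cone of nonnegative row vectors $\psi$ with $\psi\chi\ge0$. It is spanned by $(0,1)$ and $(1,\rho)$, and it is preserved by $\Gamma$.

It is also preserved by every $N_j$. To see this, cut a tuple counted by $V_j$ just after its bad prefix. That prefix ends in $\mathsf M$ or $\mathsf C$, so $V_j$ is a sum of matrices $\xi\,(1,0)\,\Gamma^k$ with nonnegative column vectors $\xi$. Since $(1,0)\Gamma^k\chi<0$, we have $V_j\chi\le0$. Thus, for $\psi\in\mathcal K$,

$$\psi N_j\chi\ge\psi\Gamma^{j+1}\chi\ge0.$$

The inequalities (9) say that $\gamma^{j+1}\psi V_j\phi\ge\varepsilon_j\,\psi\phi$ for both generators of $\mathcal K$. So, for every $\psi\in\mathcal K$,

$$\psi N_j\phi\le\gamma^{-j-1}\,\frac{\beta q_j}{\alpha}\,\psi\phi,
\qquad \psi\Gamma\phi=\gamma^{-1}\psi\phi.$$

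Start from $(1,\rho)$ and apply these relations to the factors of $\Pi$ in turn. The vector $\psi=(1,\rho)\Pi$ lies in $\mathcal K$ and satisfies

$$\psi\phi\le(1+\rho\theta)\,\gamma^{-n}\prod_{c\text{ internal}}\frac{\beta q_{j(c)}}{\alpha}
=(1+\rho\theta)\,z^{-n}f(F).$$

On the other hand, $\psi_2\ge\rho\psi_1$ and $\psi_1\ge\Pi_{11}$, so $\psi\phi\ge(1+\rho\theta)\Pi_{11}$. Therefore $\Pi_{11}\le z^{-n}f(F)$.

Together with (8), this proves Proposition 6 and completes the proof of the theorem. ∎
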